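\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\capa}{\operatorname{cap}}

\title{Approximate cloaking for the Helmholtz equation without a lossy layer:
arbitrary contents and resonant frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the cloak obtained by blowing up a ball of radius $\eps$ in $\mR^d$, $d\ge2$, with no lossy layer. For any passive content, we prove that outside a set of frequencies of measure $\delta$ in a given band the visibility is at most $C\eps^{d-2}/\delta$ ($C/(\delta|\ln\eps|)$ if $d=2$), with $C$ independent of the content. The dependence on $\eps$ and $\delta$ is optimal. We also treat active contents and give far-field bounds for the full range of frequencies. For a fixed content and a fixed frequency, we remove the non-resonance and compatibility assumptions from Nguyen's theorems and determine exactly which sources are cloaked.
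\end{abstract}

\section{Introduction}

The transformation cloaks of Greenleaf, Lassas, and Uhlmann \cite{GLU} and of Pendry, Schurig, and Smith \cite{PSS} (see also Leonhardt \cite{Leo}) are made of singular materials. Kohn, Shen, Vogelius, and Weinstein \cite{KSVW} obtained a regular cloak by expanding a ball of small radius $\eps$, rather than a point. At a positive frequency, the natural order of its visibility is
\[
\gamma(\eps)=\eps^{d-2}\quad\mbox{if } d\ge3,\qquad \gamma(\eps)=1/|\ln\eps|\quad\mbox{if } d=2 .
\]
If a lossy layer is added, the visibility is at most $C\gamma(\eps)$ whatever the content of the cloak \cite{KOVW,Ng10,NV12}. Without such a layer this is false, since the content can be tuned to the frequency \cite{KOVW,Ng10,Ng12}. Nguyen \cite{Ng12} proved the bound $C\gamma(\eps)$ without a lossy layer, for $d=2,3$, under three restrictions. The constant depends on the content in an unspecified way. In $3d$, the interior source must be orthogonal to the resonant modes. In $2d$, there must be no resonant mode. He also gave examples of resonant sources which are not cloaked. See \cite{NV19} for a survey, and \cite{LZ} for the non-local boundary condition which appears in $2d$.

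\medskip
This paper deals with all three restrictions. Our results are as follows.

\medskip
$a)$ For any passive content, which may depend on $\eps$, the visibility is at most $C\gamma(\eps)/\delta$ at all frequencies of a given band outside a set of measure $\delta$. The constant does not depend on the content, nor on any bound for its material parameters. For interior sources the corresponding bound is $C\gamma(\eps)^{1/2}/\delta$ (Theorem~\ref{thm1}). Both bounds are optimal (Proposition~\ref{pro1}).

\medskip
$b)$ For the far field, such estimates hold on the full range of frequencies, with a constant depending only on the dimension (Theorem~\ref{thm2}).

\medskip
$c)$ Fix the content and the frequency. If $d\ge3$, the scattered field always converges to a monopole, and cloaking is equivalent to at most one linear condition on the source (Theorem~\ref{thm3}).

\medskip
$d)$ If $d=2$, cloaking is equivalent to at most five linear conditions on the interior source. In particular a passive object is cloaked at the rate $1/|\ln\eps|$ even at resonance, although the field inside it can blow up. For an active object the field can also blow up outside the cloak (Theorem~\ref{thm4}).

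\medskip
Capdeboscq, Leadbetter, and Parker \cite{CLP} ask whether, in the absence of loss, the frequencies which defeat the cloak lie in a set whose measure tends to $0$ with $\eps$. Statement $a)$ answers this in every band, for all contents. The closest earlier results are those of Capdeboscq \cite{Cap} in $2d$ and of \cite{CLP} in $3d$. They concern a small ball of constant index and rest on separation of variables. In \cite{CLP} the scattered field is bounded by $C\eps^{1/3}/|x|$ for $|x|\ge\eps^{1/3}$, outside a subset of $(0,\infty)$ of measure $\eps^{1/3}|\ln\eps|$; see Remark~\ref{remCLP} for a comparison. In another regime, Lafontaine, Spence, and Wunsch \cite{LSW} proved that the resolvent of a fixed scatterer grows polynomially for most high frequencies. Bounds on the frequency average of the cross-section go back at least to Enss and Simon \cite{ES}; see also \cite{SGK}. Mean square bounds cannot give $a)$: by Proposition~\ref{pro1}, the mean square of the visibility can be of order $\gamma(\eps)$ rather than $\gamma(\eps)^2$. In connection with $c)$ we mention the work of Li and Sini \cite{LS} on homogeneous high-contrast inclusions near Neumann eigenvalues in $3d$.

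\medskip
We turn to the precise statements. Let $B_r$ be the ball of radius $r$ centered at $0$. For $0<\eps<1$, let $F_\eps(x)=x/\eps$ in $B_\eps$, $F_\eps(x)=x$ outside $B_2$, and
\[
F_\eps(x)=\frac{2-2\eps+|x|}{2-\eps}\,\frac{x}{|x|}\quad\mbox{in } B_2\setminus B_\eps .
\]
We write $F_*A=\big(DF\,A\,DF^T/\det DF\big)\circ F^{-1}$ for matrices and $F_*\Sigma=(\Sigma/\det DF)\circ F^{-1}$ for scalars. A \emph{content} is a pair $(a,\sigma)$ of bounded measurable functions on $B_1$, where $a$ is a real, symmetric, uniformly elliptic matrix, $\operatorname{ess\,inf}\Re\sigma>0$, and $\Im\sigma\ge0$. Let $(A_c,\Sigma_c)$ be equal to $(a,\sigma)$ in $B_1$ and to $({F_\eps}_*I,{F_\eps}_*1)$ elsewhere. The source is $f=f_e+f_i\in L^2(\mR^d)$, where $f_e$ vanishes outside $B_4\setminus B_3$ and $f_i$ vanishes outside $B_1$. For $k>0$, let $u$ and $u_c$ be the outgoing solutions of
\begin{equation}\label{eq}
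\Delta u+k^2u=f_e,\qquad \dive(A_c\nabla u_c)+k^2\Sigma_cu_c=f\qquad\mbox{in }\mR^d .
\end{equation}
Here $v$ is called outgoing if $\partial_rv-ikv=o(r^{(1-d)/2})$ as $r=|x|\to\infty$. Set
\[
b(\psi,\varphi)=\int_{B_1}\big(a\nabla\psi\cdot\nabla\bar\varphi-k^2\sigma\psi\bar\varphi\big),\qquad \psi,\varphi\in H^1(B_1).
\]
By Rellich's lemma and the Fredholm alternative, the problem for $u_c$ is well posed if and only if
\begin{equation}\label{U}
\psi\in H^1_0(B_1)\mbox{ and } b(\psi,\cdot)=0\mbox{ on } H^1(B_1)\quad\Longrightarrow\quad\psi=0 .
\end{equation}
This holds for all $k$ when unique continuation is available, as it is taken to be in \cite{Ng12}. In general it holds for all but countably many $k$. In Theorems~\ref{thm1} and \ref{thm2} these frequencies are counted as exceptional, and in Theorems~\ref{thm3} and \ref{thm4} it is understood that the problem is well posed.

We measure the visibility through the scattered field
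\[
v_\eps=u_c\circ F_\eps-u\quad\mbox{in}\quad\Omega=\{r_1<|x|<r_2\},
\]
where $0<r_1\le2$ and $r_2\ge4$ are arbitrary but fixed. Outside $B_2$ we have $v_\eps=u_c-u$. Given $K\subset\subset\mR^d\setminus\overline B_1$, one can choose $\Omega$ so that $\|u_c-u\circ F_\eps^{-1}\|_{H^1(K)}\le C\|v_\eps\|_{H^1(\Omega)}$. Replacing $F_\eps$ by its limit $F_0$, as in \cite{Ng12}, changes the left side by $O(\eps\|f_e\|_{L^2})$.

Our main result is the following.

\begin{theorem}\label{thm1}
Let $d\ge2$ and let $\cI\subset(0,\infty)$ be a compact interval. There exist $C,\eps_0>0$, depending only on $d$, $\cI$, and $\Omega$, with the following property. For $0<\eps<\eps_0$, $0<\delta\le1$, any content $(a,\sigma)$, and any $f_i$, there is a set $E\subset\cI$ with $|E|\le\delta$ such that, for all $k\in\cI\setminus E$ and all $f_e$,
\begin{equation}\label{main}
\|v_\eps\|_{H^1(\Omega)}\le\frac C\delta\Big(\gamma(\eps)\,\|f_e\|_{L^2}+\gamma(\eps)^{1/2}\,\big\|f_i/\sqrt{\Re\sigma}\big\|_{L^2(B_1)}\Big).
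\end{equation}
\end{theorem}

To see that this cannot be improved, take $a=I$ and $\sigma$ a positive constant. Let $\mathcal V_e(k)$ be the supremum of $\|v_\eps\|_{L^2(B_4\setminus B_2)}$ over $\|f_e\|_{L^2}=1$, $f_i=0$. Let $\mathcal V_i(k)$ be the value of the same norm for $f_e=0$ and $f_i=\sqrt\sigma$ in $B_1$.

\begin{proposition}\label{pro1}
There exists $c=c(d,\cI)>0$ such that the following holds.
\begin{enumerate}
\item[i)] For $k_*\in\cI$ and small $\eps$, there is a constant $\sigma>0$ such that, for $k\in\cI$ with $|k-k_*|\le c$,
\[
\mathcal V_e(k)\ge\frac{c\,\gamma(\eps)}{|k-k_*|+\gamma(\eps)},\qquad
\mathcal V_i(k)\ge\frac{c\,\gamma(\eps)^{1/2}}{|k-k_*|+\gamma(\eps)} .
\]
\item[ii)] For every small constant $\sigma>0$ and every $k\in\cI$, there is $\eps$ with $\gamma(\eps)\le\sigma/c$ and $\mathcal V_e(k)\ge c$.
\end{enumerate}
\end{proposition}

\begin{remark}
Apply $i)$ on the interval $|k-k_*|\le\delta$, which has length $2\delta$. It shows that both terms in \eqref{main} are optimal, up to the constant, for all small $\delta\ge\gamma(\eps)$. By $ii)$, the set $E$ cannot be chosen independently of $\eps$.
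\end{remark}

For the full range of frequencies we consider incident waves. Let $u$ be an entire solution of $\Delta u+k^2u=0$, and let $u_c$ solve the second equation of \eqref{eq} with $f=0$ and with $u_c-u$ outgoing. The number $s=\lim_{R\to\infty}\|u_c-u\|_{L^2(\partial B_R)}$ is the square root of the scattering cross-section. We denote it by $s(k,\theta)$ when $u=e^{ik\theta\cdot x}$, $|\theta|=1$. We denote by $s_*(k)$ its supremum over the waves $u=\int_{|\theta|=1}e^{ik\theta\cdot x}\alpha(\theta)\,d\theta$ with $\|\alpha\|_{L^2}=1$.

\begin{theorem}\label{thm2}
There exists $C=C(d)$ such that the following holds for all contents, $0<\eps<1$, $|\theta|=1$, and $\kappa,t>0$.
\begin{enumerate}
\item[i)] Set $\omega=\kappa^{(1-d)/2}\gamma(\kappa\eps)$ if $\kappa\eps\le1/2$, and $\omega=\eps^{(d-1)/2}$ otherwise. Then
\[
\big|\{k\in[\kappa,2\kappa];\ s(k,\theta)>t\}\big|\le C\kappa\,\omega/t .
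\]
\item[ii)] If $d=3$, then $\big|\{k\in(0,\kappa);\ s(k,\theta)>t\}\big|\le C\kappa\,\eps/t$, and
\[
\big|\{k\in(0,\infty);\ s_*(k)>t\}\big|\le C\eps/t^2\qquad\mbox{for } t\ge4\pi\eps .
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{remCLP}
With $t=\eps^{1/3}$, the last estimate gives a far field of size $\eps^{1/3}$ outside a subset of $(0,\infty)$ of measure $C\eps^{1/3}$. Thus the far-field form of the bound of \cite{CLP} holds for every content, without the logarithm and without loss of derivatives. On the unbounded range we do not estimate the near field, as \cite{CLP} does for the ball of constant index.
\end{remark}

We now fix the content and the frequency. In Theorems~\ref{thm3} and \ref{thm4}, $\eps$ is small, $\|f\|_{L^2}\le1$, and constants depend only on $d$, $k$, $a$, $\sigma$, and $\Omega$. We write $\|\cdot\|$ for the norm of $H^1(B_1)$, and $(\cdot,\cdot)$, $\langle\cdot,\cdot\rangle$ for the scalar products of $L^2(B_1)$, $L^2(\partial B_1)$. Let $P_n\psi$ be the projection of the trace of $\psi$ onto the spherical harmonics of degree $n$, regarded as a function of $x/|x|$, and set
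\[
\Lambda(\psi,\varphi)=\sum_{n\ge0}(n+d-2)\langle P_n\psi,P_n\varphi\rangle .
\]
Let $G$ be the outgoing fundamental solution of $-\Delta-k^2$, and $H_\nu$ the Hankel function of the first kind.

For $d\ge3$, the space of resonant modes is $M=\{\psi\in H^1(B_1);\ b(\psi,\cdot)=0\}$. It has finite dimension, and $\Lambda$ is a scalar product on it by \eqref{U}.

\begin{theorem}\label{thm3}
Let $d\ge3$. Define $\psi_f\in M$ by $\Lambda(\psi_f,\varphi)=-(f_i,\varphi)$ for all $\varphi\in M$. Then
\[
\|\eps^{d-2}u_c-\psi_f\|+\Big\|v_\eps-(d-2)\Big(\int_{\partial B_1}\psi_f\Big)G\Big\|_{H^1(\Omega)}\le C\big(\eps\|\psi_f\|+\eps^{d-2}\big).
\]
In particular, $v_\eps\to0$ if and only if $\int_{\partial B_1}\psi_f=0$. If $\psi_f=0$, then $\|u_c-U_0\|\le C\eps$, where $U_0\in H^1(B_1)$ is the unique solution of
\[
b(U_0,\cdot)=-(f_i,\cdot)\ \mbox{ on } H^1(B_1),\qquad\Lambda(U_0-u(0),\cdot)=0\ \mbox{ on } M .
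\]
\end{theorem}

The case $d=3$, $\psi_f=0$, with weak convergence in $H^1(B_1)$, is the $3d$ theorem of \cite{Ng12}.

For $d=2$, the space of resonant modes is $N=\{\psi\in H^1(B_1);\ (b+\Lambda)(\psi,\cdot)=0\}$. The $2d$ theorem of \cite{Ng12} concerns the case $N=\{0\}$. In general $N$ splits into three parts, which respond on different scales.

\begin{definition}\label{def1}
Let $d=2$. Set
\[
c_0(\psi,\varphi)=\langle P_0\psi,P_0\varphi\rangle,\quad c_1(\psi,\varphi)=\langle P_1\psi,P_1\varphi\rangle,\quad
c_2(\psi,\varphi)=\sum_{n\ge2}\frac{\langle P_n\psi,P_n\varphi\rangle}{2(n-1)},
\]
\begin{align*}
N_2&=\{\psi\in N;\ P_0\psi=0,\ P_1\psi=0\},\\
N_1&=\{\psi\in N;\ P_0\psi=0,\ c_2(\psi,\cdot)=0\mbox{ on }N_2\},\\
N_0&=\{\psi\in N;\ c_1(\psi,\cdot)=0\mbox{ on }N_1,\ c_2(\psi,\cdot)=0\mbox{ on }N_2\}.
\end{align*}
Then $N=N_0\oplus N_1\oplus N_2$ and $c_j$ is a scalar product on $N_j$ (see Section~\ref{sec2d}). Define $\psi_j\in N_j$ and $\psi_*\in N_1$ by
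\begin{gather*}
c_0(\psi_0,\cdot)=-(f_i,\cdot)\mbox{ on }N_0,\qquad k^2c_j(\psi_j,\cdot)=(f_i,\cdot)\mbox{ on }N_j\quad(j=1,2),\\
k^2c_1(\psi_*,\cdot)=-2c_1(\nabla u(0)\cdot x,\cdot)\mbox{ on }N_1 .
\end{gather*}
\end{definition}

\begin{theorem}\label{thm4}
Let $d=2$ and $L=|\ln\eps|$.
\begin{enumerate}
\item[i)] In $H^1(\Omega)$ we have
\begin{equation}\label{dip}
\eps L\,v_\eps=\frac{i\pi k}{2}H_1(k|x|)P_1\psi_1+O(1/L),
\end{equation}
and, if $\psi_1=0$,
\begin{equation}\label{mq}
v_\eps=\frac{i\pi}{2}H_0(k|x|)P_0\psi_0+\frac{i\pi k^2}{4}H_2(k|x|)P_2\psi_2+O(1/L).
\end{equation}
Hence $v_\eps\to0$ if and only if $\psi_0=\psi_1=0$ and $P_2\psi_2=0$, and then $\|v_\eps\|_{H^1(\Omega)}\le C/L$. This is always the case if $f_i=0$.
\item[ii)] Let $\Theta$ be the sum of the norms of the four terms subtracted from $u_c$ below. Then
\begin{equation}\label{int}
\Big\|u_c-\frac{\psi_2}{\eps^2}-\frac{\psi_1}{\eps^2L}-\frac{\psi_*}{\eps L}-L\psi_0\Big\|\le C\Big(1+\frac\Theta L\Big).
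\end{equation}
If $\Theta=0$, then $\|u_c-U_0\|\le C/L$. Here, with $Q=\frac12x\cdot\nabla^2u(0)x$, $U_0$ is the unique solution of $(b+\Lambda)(U_0,\cdot)=-(f_i,\cdot)$ such that
\[
c_0(U_0-u(0),\cdot)=0\mbox{ on }N_0,\quad c_1(U_0,\cdot)=0\mbox{ on }N_1,\quad k^2c_2(U_0,\cdot)=-4\langle P_2Q,\cdot\rangle\mbox{ on }N_2 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
All these regimes occur for the empty cloak $a=I$, $\sigma=1$. Since $kJ_n'(k)+nJ_n(k)=kJ_{n-1}(k)$, the space $N$ is then spanned by the functions $J_n(kr)e^{\pm in\vartheta}$ with $n\ge0$ and $J_{n-1}(k)=0$. If $J_1(k)=0$, both terms of \eqref{mq} can appear. If $J_0(k)=0$, an interior source can create a field of order $1/(\eps L)$ outside the cloak, and an exterior source with $\nabla u(0)\ne0$ creates a field of that order inside it.
\end{remark}

As in the works cited above, we reduce the problem to one for a small inclusion. By a change of variables in the weak formulation, $u_\eps=u_c\circ F_\eps$ satisfies
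\begin{equation}\label{small}
\dive(A_\eps\nabla u_\eps)+k^2\Sigma_\eps u_\eps=f_e+\eps^{-d}f_i(\cdot/\eps),
\end{equation}
where $(A_\eps,\Sigma_\eps)=\big(\eps^{2-d}a(\cdot/\eps),\eps^{-d}\sigma(\cdot/\eps)\big)$ in $B_\eps$ and $(A_\eps,\Sigma_\eps)=(I,1)$ elsewhere. For Theorems~\ref{thm1} and \ref{thm2} we do not try to locate the resonances. We encode the scattered field in a matrix which is holomorphic in $k$ and has nonnegative imaginary part. At one complex frequency its trace norm is bounded by the capacity of the inclusion, and this gives a weak $L^1$ bound on the real axis. For Theorems~\ref{thm3} and \ref{thm4} we use a Lyapunov--Schmidt reduction to the resonant modes.

\medskip
Theorems~\ref{thm1} and \ref{thm2} are proved in Section~\ref{secU}, Theorem~\ref{thm3} in Section~\ref{sec3d}, Theorem~\ref{thm4} in Section~\ref{sec2d}, and Proposition~\ref{pro1} in Section~\ref{secopt}.

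\section{Proofs of Theorems~\ref{thm1} and \ref{thm2}}\label{secU}

The shape of the inclusion plays no role here. Let $r>0$ and let $D\subset B_r$ be a compact set with positive capacity
\[
\capa(D)=\inf\Big\{\int|\nabla\chi|^2;\ \chi\in C_c^\infty(B_{2r};\mR),\ \chi=1\mbox{ near } D\Big\}.
\]
Throughout this section, $(A,\Sigma)$ satisfies in $\mR^d$ the conditions imposed on a content and equals $(I,1)$ outside $D$.

\begin{theorem}\label{thm5}
Let $0<\delta\le1$ and let $f\in L^2(\mR^d)$ vanish outside $D$. There is a set $E\subset\cI$ with $|E|\le\delta$ such that the following holds for $k\in\cI\setminus E$. If $u\in H^1_{loc}(\mR^d)$ satisfies $\Delta u+k^2u=0$ in $B_{4r}$, and $v$ is the outgoing solution of
\[
\dive\big(A\nabla(u+v)\big)+k^2\Sigma(u+v)=\Delta u+k^2u+f\quad\mbox{in }\mR^d,
\]
then
\[
\sup_{|x|\ge4r}|x|^{\frac{d-1}2}\big(|v(x)|+|\nabla v(x)|\big)\le\frac C\delta\Big(\capa(D)\|u\|_{L^2(B_{4r})}+\capa(D)^{1/2}\big\|f/\sqrt{\Re\Sigma}\big\|_{L^2}\Big).
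\]
The constant $C$ depends only on $d$, $r$, and $\cI$.
\end{theorem}

Theorem~\ref{thm1} follows by applying this to \eqref{small} with $r=r_1/4$, $\eps<r/2$, and $D=\overline B_\eps$. Indeed, $\capa(\overline B_\eps)\le C\gamma(\eps)$, $\|u\|_{L^2(B_{4r})}\le C\|f_e\|_{L^2}$, and the weighted norm of the interior source is invariant under the change of variables.

\subsection{Preliminaries}

Set
\[
\cB_k(w,\varphi)=\int_{\mR^d}\big(A\nabla w\cdot\nabla\bar\varphi-k^2\Sigma w\bar\varphi\big),\qquad
\|w\|_\kappa^2=\int_{\mR^d}\big(A\nabla w\cdot\nabla\bar w+\kappa^2\Re\Sigma\,|w|^2\big).
\]
For an antilinear functional $\ell$ on $H^1(\mR^d)$, let $\|\ell\|_{*,\kappa}$ be the norm dual to $\|\cdot\|_\kappa$. In the quadrant $\mathcal Q=\{\Re k>0,\ \Im k>0\}$ we have
\begin{equation}\label{coer}
\Im\big(k\,\overline{\cB_k(w,w)}\big)=\Im k\,\|w\|_{|k|}^2+|k|^2\,\Re k\int\Im\Sigma\,|w|^2\ge\Im k\,\|w\|_{|k|}^2 .
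\end{equation}
By the Lax--Milgram lemma, the equation $\cB_k(w,\cdot)=\ell$ has a unique solution $w=R(k)\ell\in H^1(\mR^d)$, and it is holomorphic in $k\in\mathcal Q$.

For $k>0$ and compactly supported $\ell$, we denote by $R(k)\ell$ the outgoing solution. For all but countably many $k>0$, it exists, is unique, and is the limit in $H^1_{loc}$ of $R(k')\ell$ as $k'\to k$ in $\mathcal Q$. We recall why. The exterior Dirichlet-to-Neumann map reduces the equation to a problem in a large ball, which is Fredholm of index $0$ and depends continuously in norm on $k\in\mathcal Q\cup(0,\infty)$. So only uniqueness has to be checked. By the flux identity and Rellich's lemma, an outgoing solution $w$ of the homogeneous equation has compact support and satisfies $(\Im\Sigma)w=0$. If $w\ne0$, then $k^2$ is an eigenvalue of the self-adjoint operator $-(\Re\Sigma)^{-1}\dive(A\nabla\cdot)$ in $L^2(\Re\Sigma\,dx)$, and there are at most countably many of these.

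The next lemma is the key step. The use of a determinant in its proof is a classical device for trace class functions with positive imaginary part; see \cite{dB,BE,Nab}.

\begin{lemma}\label{lem1}
Let $\kappa,t>0$. Let $(\ell_j)$ be a sequence of antilinear functionals supported in a fixed ball, with $S=\sum_j\|\ell_j\|_{*,\kappa}^2<\infty$. For square summable $\xi$, put $\ell^\xi=\sum_j\xi_j\ell_j$. There is a set $E$ with $|E|\le100\,\kappa S/t$ such that
\[
\big|\ell^\zeta\big(R(k)\ell^\xi\big)\big|\le t\,|\xi|\,|\zeta|\qquad\mbox{for all } k\in[\kappa,2\kappa]\setminus E\mbox{ and all }\xi,\zeta .
\]
\end{lemma}

\begin{proof}
The set of $k$ where the inequality fails for some $\xi,\zeta$ supported in $\{1,\dots,m\}$ increases with $m$, and finitely supported sequences are dense. So it suffices to treat a finite family. Consider the matrix
\[
T(k)=\Big(k\,\overline{\ell_i(R(k)\ell_j)}\Big)_{1\le i,j\le m},
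\]
which is holomorphic in $\mathcal Q$. If $w=R(k)\ell^\xi$, then $T(k)\xi\cdot\bar\xi=k\,\overline{\cB_k(w,w)}$. Hence $\Im T:=(T-T^*)/2i\ge0$ by \eqref{coer}.

Let $k_0=(1+i)\kappa$. By \eqref{coer}, $\|R(k_0)\ell\|_\kappa\le\sqrt2\,\|\ell\|_{*,\kappa}$. The maps $\xi\mapsto\ell^\xi$ and $w\mapsto(\overline{\ell_i(w)})_i$ both have Hilbert--Schmidt norm at most $S^{1/2}$. Therefore the trace norm of $T(k_0)$ is at most $2\kappa S$.

Put $X=T/(\kappa t)$ and $\Phi=\ln|\det(I-iX)|$. Since
\[
(I-iX)^*(I-iX)=I+2\,\Im X+X^*X\ge I+X^*X,
\]
the determinant does not vanish and $\Phi$ is harmonic in $\mathcal Q$. Moreover
\[
\Phi\ge\tfrac12\ln\big(1+\|X\|_{op}^2\big)\ge0,\qquad\Phi(k_0)\le\|X(k_0)\|_{trace}\le2S/t .
\]
As a function of $k^2$, $\Phi$ is nonnegative and harmonic in the upper half-plane, so it dominates the Poisson integral of its boundary values. Since $k_0^2=2i\kappa^2$, we obtain
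\[
\frac{2S}t\ge\frac1\pi\int_\kappa^{2\kappa}\frac{2\kappa^2}{k^4+4\kappa^4}\,\Phi(k)\,2k\,dk\ge\frac1{5\pi\kappa}\int_\kappa^{2\kappa}\Phi(k)\,dk .
\]
At a point where the asserted inequality fails, $\|X(k)\|_{op}>1$ and so $\Phi(k)\ge\frac12\ln2$. These points form a set of measure at most $20\pi\kappa S/(t\ln2)\le100\,\kappa S/t$.
\end{proof}

We next introduce the functionals to which Lemma~\ref{lem1} will be applied. Cutting off the incident wave near the scatterer is in the spirit of \cite{ES}. Let $\chi\in C_c^\infty(B_{2r};\mR)$ be equal to $1$ near $D$. For $z\in C^1(\overline B_{2r})$, define
\[
\ell_z(\varphi)=\int\nabla\chi\cdot\big(z\nabla\bar\varphi-\bar\varphi\nabla z\big).
\]
Since $(A,\Sigma)=(I,1)$ on the support of $\nabla\chi$, we have, regardless of the coefficients in $D$,
\begin{equation}\label{ellz}
\|\ell_z\|_{*,\kappa}\le\|\nabla\chi\|_{L^2}\big(\sup|z|+\kappa^{-1}\sup|\nabla z|\big),
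\end{equation}
the suprema being taken over the support of $\chi$.

\begin{lemma}\label{lem2}
Let $u$, $v$, $f$ be as in Theorem~\ref{thm5}. Put $\ell'(\varphi)=-\int f\bar\varphi$ and $G_x=G(x-\cdot)$. Then
\begin{equation}\label{rep}
v+\chi u=R(k)(\ell_u+\ell'),\qquad\mbox{and}\qquad\overline{v(x)}=\ell_{\overline{G_x}}(v)\quad\mbox{for } |x|>2r .
\end{equation}
\end{lemma}

\begin{proof}
Let $\cB_k^0$ be the form with coefficients $(I,1)$, and let $\varphi\in H^1(\mR^d)$ have compact support. We have $\cB_k(u+v,\varphi)=\cB^0_k(u,\varphi)+\ell'(\varphi)$ and $\cB_k((1-\chi)u,\varphi)=\cB_k^0((1-\chi)u,\varphi)$. Subtracting,
\[
\cB_k(v+\chi u,\varphi)=\cB_k^0(\chi u,\varphi)+\ell'(\varphi)=\cB_k^0(u,\chi\varphi)+\ell_u(\varphi)+\ell'(\varphi),
\]
and $\cB_k^0(u,\chi\varphi)=0$. This is the first identity. Next, $(1-\chi)v$ is outgoing and $-(\Delta+k^2)((1-\chi)v)=2\nabla\chi\cdot\nabla v+v\Delta\chi$. Thus, for $|x|>2r$,
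\[
v(x)=\int G_x\,(2\nabla\chi\cdot\nabla v+v\Delta\chi)=\int\nabla\chi\cdot(G_x\nabla v-v\nabla G_x).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm5}}

Covering $\cI$ by finitely many intervals, we may assume that $\cI=[\kappa,2\kappa]$. Choose $\chi$ with $\beta:=\int|\nabla\chi|^2\le2\capa(D)$. The functions $u$ and $G_x$ depend on $k$, so we expand them in a fixed family. Let
\[
z_j(x)=(1+|j|)^{-d-1}e^{i\pi j\cdot x/(3r)},\qquad j\in\mathbb Z^d .
\]
Then $\sum_j\|z_j\|_{C^1}^2<\infty$. Given $z\in H^{d+1}(B_{3r})$, multiply it by a fixed cut-off function supported in $B_{3r}$ and equal to $1$ on $B_{2r}$, and expand the product in Fourier series on $(-3r,3r)^d$. This gives
\[
z=\sum_j\xi_jz_j\ \mbox{ in } C^1(\overline B_{2r}),\qquad|\xi|\le C\|z\|_{H^{d+1}(B_{3r})} .
\]
Let $n_f=\|f/\sqrt{\Re\Sigma}\|_{L^2}$, so that $\|\ell'\|_{*,\kappa}\le n_f/\kappa$. Apply Lemma~\ref{lem1} to the family formed by the $\ell_{z_j}$ and, if $f\ne0$, by $\beta^{1/2}\ell'/n_f$. By \eqref{ellz}, $S\le C\beta$. Taking $t=C\beta/\delta$, we obtain a set $E$ with $|E|\le\delta$ such that, for $k\notin E$ and all $u$ and $z$,
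\[
|\ell_z(v+\chi u)|\le\frac{C\beta}\delta\,\|z\|_{H^{d+1}(B_{3r})}\Big(\|u\|_{H^{d+1}(B_{3r})}+\beta^{-1/2}n_f\Big).
\]
Here we used the first identity in \eqref{rep}. By the Poincar\'e inequality for $\chi$, we also have
\[
|\ell_z(\chi u)|\le C\beta\,\|z\|_{C^1(\overline B_{2r})}\|u\|_{C^1(\overline B_{2r})}.
\]
Interior regularity gives $\|u\|_{H^{d+1}(B_{3r})}\le C\|u\|_{L^2(B_{4r})}$. Since $\delta\le1$, it follows that
\[
|\ell_z(v)|\le\frac C\delta\,\|z\|_{H^{d+1}(B_{3r})}\Big(\beta\|u\|_{L^2(B_{4r})}+\beta^{1/2}n_f\Big).
\]
For $|x|\ge4r$, the functions $G_x$ and $\nabla_xG_x$ have norm at most $C|x|^{(1-d)/2}$ in $H^{d+1}(B_{3r})$. The second identity in \eqref{rep} now gives the conclusion. \qed

\subsection{Proof of Theorem~\ref{thm2}}

We work with $(A,\Sigma)=(A_\eps,\Sigma_\eps)$ and $v=u_c\circ F_\eps-u$.

\medskip\noindent\underline{Step 1:} Part $i)$ for $\kappa\eps\le1/2$. The dilation $x\mapsto\kappa x$ leads to the frequency $k/\kappa\in[1,2]$ and to the inclusion $\overline B_{\kappa\eps}$, and it multiplies $s$ by $\kappa^{(d-1)/2}$. Theorem~\ref{thm5} with $r=1$ shows that $\sup_\theta s(k,\theta)\le C\omega/\delta$ outside a subset of $[\kappa,2\kappa]$ of measure at most $\kappa\delta$. Choosing $\delta=C\omega/t$, we get
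\begin{equation}\label{low}
\big|\{k\in[\kappa,2\kappa];\ \sup\nolimits_\theta s(k,\theta)>t\}\big|\le C\kappa\,\omega/t .
\end{equation}
(If this $\delta$ exceeds $1$, \eqref{low} is trivial.)

\medskip\noindent\underline{Step 2:} Part $i)$ for $\kappa\eps>1/2$. Take $\chi$ supported in $B_{2\eps}$ with $\|\nabla\chi\|_{L^2}^2\le C\eps^{d-2}$. The function $w=R(k)\ell_u$ equals $v$ outside $B_{2\eps}$. Test its equation with $w$ on $B_R$, take imaginary parts, and let $R\to\infty$. This gives
\begin{equation}\label{opt}
k\,s(k,\theta)^2\le k\,s(k,\theta)^2+k^2\int\Im\Sigma\,|w|^2=-\Im\,\ell_u\big(R(k)\ell_u\big).
\end{equation}
Divide $[\kappa,2\kappa]$ into at most $3\kappa\eps$ intervals of length at most $1/\eps$. On one of them, with left endpoint $k_1$, write
\[
e^{ik\theta\cdot x}=\sum_{j\ge0}\xi_jz_j,\qquad\xi_j=\frac{(i\eps(k-k_1))^j}{\sqrt{j!}},\qquad z_j=\frac{(\theta\cdot x/\eps)^j}{\sqrt{j!}}\,e^{ik_1\theta\cdot x}.
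\]
Then $|\xi|^2\le3$. By \eqref{ellz} and $\kappa\eps>1/2$,
\[
\sum_j\|\ell_{z_j}\|_{*,\kappa}^2\le C\eps^{d-2}\sum_j\frac{(1+j)^24^j}{j!}\le C\eps^{d-2}.
\]
Apply Lemma~\ref{lem1} with $\kappa t^2/3$ in place of $t$. By \eqref{opt}, $s(k,\theta)\le t$ on this interval outside a set of measure at most $C\eps^{d-2}/t^2$. Summing over the intervals, the measure to be estimated is at most $\kappa\min\{1,C\omega^2/t^2\}\le C\kappa\omega/t$.

\medskip\noindent\underline{Step 3:} Part $ii)$. If $d=3$, then $\omega=\eps$ in both regimes, and the first estimate follows by summing over dyadic intervals. For the second, let $\alpha$ be smooth with $\|\alpha\|_{L^2}=1$. By stationary phase,
\[
u=|x|^{-1}\big(e^{ik|x|}\alpha_++e^{-ik|x|}\alpha_-\big)+O(|x|^{-2}),\qquad\|\alpha_\pm\|_{L^2(\partial B_1)}=2\pi/k,
\]
while $v=|x|^{-1}e^{ik|x|}v_\infty+O(|x|^{-2})$. These expansions can be differentiated in $|x|$. Since $\Im\Sigma\ge0$, the flux of $u+v$ through large spheres is nonpositive, which means that $\|\alpha_++v_\infty\|_{L^2}\le\|\alpha_-\|_{L^2}$. Hence $s=\|v_\infty\|_{L^2}\le4\pi/k$, and $s_*(k)\le4\pi/k$ by density. So only the frequencies $k<4\pi/t$ have to be considered. When $t\ge4\pi\eps$, they are covered by the intervals $[\kappa,2\kappa]$ with $\kappa=2^{-j}\,2\pi/t\le1/(2\eps)$, $j\ge0$. Since $s_*(k)\le\sqrt{4\pi}\,\sup_\theta s(k,\theta)$, summing \eqref{low} over $j$ gives the bound $C\eps/t^2$. \qed

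\section{Proof of Theorem~\ref{thm3}}\label{sec3d}

\subsection{Preliminaries}

In this subsection $d\ge2$ and $L=|\ln\eps|$. For $n\ge0$ put $\nu=n+d/2-1$ and
\[
h_n(y)=y^{1-d/2}H_\nu(y),\qquad\mu_n(y)=\frac{yH_{\nu-1}(y)}{H_\nu(y)},\qquad\rho_n(r)=\frac{h_n(kr)}{h_n(k\eps)} .
\]
When no argument is shown, $\mu_n=\mu_n(k\eps)$. The recurrence relations for Hankel functions give
\begin{equation}\label{rec}
-\frac{yh_n'(y)}{h_n(y)}=n+d-2-\mu_n(y),\qquad\frac{yH_{\nu+1}(y)}{H_\nu(y)}=2\nu-\mu_n(y)=\frac{y^2}{\mu_{n+1}(y)} .
\end{equation}

\begin{lemma}\label{lem3}
The following estimates hold as $\eps\to0$, uniformly in $n$ and locally uniformly in $k>0$.
\begin{enumerate}
\item[i)] If $d\ge3$, then $|\mu_n|\le k\eps$ and $\rho_0=(1+O(\eps))\,(d-2)|\partial B_1|\,\eps^{d-2}G$.
\item[ii)] If $d=2$, then $\mu_n=k^2\eps^2/(2(n-1))+O(\eps^4L)$ for $n\ge2$. Up to factors $1+O(1/L)$ independent of $r$,
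\[
\mu_0=-\frac1L,\quad\mu_1=k^2\eps^2L,\quad\rho_0=\frac{i\pi}{2L}H_0(kr),\quad\rho_1=\frac{i\pi k\eps}2H_1(kr),\quad\rho_2=\frac{i\pi k^2\eps^2}4H_2(kr).
\]
\item[iii)] For fixed $m\ge1$, $\big\|\sum_{n\ge m}\rho_n(|x|)P_n\varphi\big\|_{H^1(\Omega)}\le C\eps^{m+d-2}\|\varphi\|_{L^2(\partial B_1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Nicholson's formula \cite[\S13.73]{Wat}, $|H_\nu(y)|$ is an increasing function of $|\nu|$ for $y>0$. Hence $|\mu_n(y)|\le y$ when $\nu\ge1/2$. As $y\to0$,
\[
H_0(y)=\frac{2i}\pi\ln y+O(1),\qquad H_\nu(y)=-\frac{i\,\Gamma(\nu)}\pi\Big(\frac2y\Big)^\nu(1+O(y))\quad\mbox{for fixed }\nu\ge\frac12 .
\]
This gives $i)$ and the displayed formulas in $ii)$. The formula for $\mu_n$, $n\ge2$, follows by induction from $\mu_{n+1}=k^2\eps^2/(2n-\mu_n)$. For $\nu\ge1/2$ and $r_1\le r\le r_2$, \eqref{rec} yields
\[
\Big|\frac{\rho_{n+1}(r)}{\rho_n(r)}\Big|\le\frac\eps r\,\frac{2\nu+kr}{2\nu-k\eps}\le C\eps,\qquad|\rho_n'(r)|\le C(1+n)|\rho_n(r)| .
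\]
Thus $|\rho_n|+|\rho_n'|\le(C\eps)^{n+d-2}$ for $n\ge1$, and $iii)$ follows by summation.
\end{proof}

Let $U=u_\eps(\eps\,\cdot)$ and $\tilde u=u(\eps\,\cdot)$. Then $U=u_c$ in $B_1$. Outside $B_1$, $U-\tilde u$ is an outgoing solution at frequency $k\eps$, so that
\begin{equation}\label{series}
v_\eps=\sum_{n\ge0}\rho_n(|x|)\,P_n(U-\tilde u)\quad\mbox{in }\Omega .
\end{equation}
By \eqref{small}, the conormal derivative of $U$ on the inner side of $\partial B_1$ is $\eps^{d-2}$ times $\partial_rU$ on the outer side. Put $\mu(\psi,\varphi)=\sum_n\mu_n\langle P_n\psi,P_n\varphi\rangle$. Using \eqref{rec}, we obtain, for all $\varphi\in H^1(B_1)$,
\begin{equation}\label{weak}
b(U,\varphi)+\eps^{d-2}(\Lambda-\mu)(U,\varphi)=-(f_i,\varphi)+\eps^{d-2}g(\varphi),\qquad
g(\varphi):=\langle\partial_r\tilde u,\varphi\rangle+(\Lambda-\mu)(\tilde u,\varphi).
\end{equation}
Note that each derivative of $u$ is bounded in $B_2$ by a constant, since $\|f_e\|_{L^2}\le1$.

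\begin{lemma}\label{lem4}
Let $q=b$ or $q=b+\Lambda$, and $\mathcal K=\{\psi;\ q(\psi,\cdot)=0\}$. Then $\mathcal K$ has finite dimension and $q(\cdot,\psi)=0$ for $\psi\in\mathcal K$. The equation $q(W,\cdot)=\ell$ is solvable if and only if $\ell=0$ on $\mathcal K$. For $W$ orthogonal to $\mathcal K$ in $H^1(B_1)$, we have $\|W\|\le C\sup_{\|\varphi\|=1}|q(W,\varphi)|$.
\end{lemma}

\begin{proof}
If $\psi\in\mathcal K$, then $\Im q(\psi,\psi)=0$ gives $(\Im\sigma)\psi=0$. Hence $q(\varphi,\psi)=\overline{q(\psi,\varphi)}=0$ for all $\varphi$. The rest is the Fredholm alternative, $q$ being a compact perturbation of a coercive form.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}

Write $\gamma=\eps^{d-2}\le\eps$ and $U=V+W$, with $V\in M$ and $W$ orthogonal to $M$. By Lemma~\ref{lem3}, the form $\mu$ has norm $O(\eps)$, and $g=\Lambda(u(0),\cdot)+O(\eps)$. Lemma~\ref{lem4} and \eqref{weak} give $\|W\|\le C(1+\gamma\|U\|)$. Hence, for small $\eps$,
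\[
\|W\|\le C(1+\|\gamma V\|).
\]
For $\varphi\in M$ we have $b(U,\varphi)=0$, and \eqref{weak} becomes
\begin{equation}\label{redM}
\Lambda(\gamma U-\psi_f,\varphi)=\gamma\,\mu(U,\varphi)+\gamma\,g(\varphi).
\end{equation}
Since $\Lambda$ is a scalar product on $M$,
\[
\|\gamma V-\psi_f\|\le C\big(\gamma+\gamma\|W\|+\eps\|\gamma V\|\big)\le C\big(\gamma+\eps\|\gamma V\|\big).
\]
It follows that $\|\gamma V\|+\|W\|\le C$ and $\|\gamma U-\psi_f\|\le C(\gamma+\eps\|\psi_f\|)$. This is the interior estimate.

In \eqref{series}, the terms with $n\ge1$ contribute at most $C\eps\gamma(1+\|U\|)\le C(\gamma+\eps\|\psi_f\|)$. The term $n=0$ equals
\[
(1+O(\eps))\,(d-2)\Big(\int_{\partial B_1}\gamma\,(U-\tilde u)\Big)G .
\]
This proves the exterior estimate.

Finally, let $\psi_f=0$. Then $(f_i,\cdot)=0$ on $M$, so $U_0$ exists and is unique by Lemma~\ref{lem4}. Moreover $\|U\|\le C$. By \eqref{weak} and \eqref{redM},
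\[
b(U-U_0,\cdot)=O(\gamma)\ \mbox{ on } H^1(B_1),\qquad\Lambda(U-U_0,\cdot)=O(\eps)\ \mbox{ on } M .
\]
The first relation bounds the component of $U-U_0$ orthogonal to $M$ by $C\gamma$. The second then bounds its component in $M$ by $C\eps$. \qed

\section{Proof of Theorem~\ref{thm4}}\label{sec2d}

We first check the assertions in Definition~\ref{def1}. If $\psi\in N_2$ and $c_2(\psi,\psi)=0$, then $\psi$ has zero trace, and $\psi=0$ by \eqref{U}. Hence $N=N'\oplus N_2$, where $N'$ is the $c_2$-orthogonal complement of $N_2$ in $N$. An element of $N_1$ with $P_1\psi=0$ lies in $N'\cap N_2=\{0\}$. So $c_1$ is a scalar product on $N_1$, and $N'=N_0\oplus N_1$. An element of $N_0$ with $P_0\psi=0$ lies in $N_0\cap N_1=\{0\}$, so $c_0$ is a scalar product on $N_0$. By construction,
\begin{equation}\label{orth}
c_j(\psi,\varphi)=0\quad\mbox{for }\varphi\in N_j,\ \psi\in N_m,\ m\ne j .
\end{equation}

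\medskip\noindent\underline{Step 1:} The reduced system. Write $U=V_0+V_1+V_2+W$, with $V_j\in N_j$ and $W$ orthogonal to $N$. Set
\[
X=U-V_2,\qquad Y=L^{-1}\|V_0\|+\eps^2L\|V_1\|+\eps^2\|V_2\| .
\]
By Lemma~\ref{lem3},
\begin{equation}\label{muexp}
\mu=\mu_0c_0+\mu_1c_1+k^2\eps^2c_2+O(\eps^4L).
\end{equation}
We have $\tilde u=u(0)+\eps\nabla u(0)\cdot x+\eps^2Q+O(\eps^3)$ in $C^2(\overline B_1)$, and $Q=P_0Q+P_2Q$ on $\partial B_1$. Therefore
\[
g=\big(-\mu_0u(0)+O(\eps^2)\big)c_0(1,\cdot)+2\eps\,c_1(\nabla u(0)\cdot x,\cdot)+4\eps^2\langle P_2Q,\cdot\rangle+O(\eps^3L).
\]
By \eqref{muexp}, $\mu(U,\cdot)$ has norm at most $C(Y+\|W\|/L)$. Lemma~\ref{lem4} and \eqref{weak} then give
\begin{equation}\label{W}
\|W\|\le C(1+Y),\qquad\mbox{and hence}\qquad\eps^2L\|X\|+\eps^2\|U\|\le C(1+Y).
\end{equation}
For $\varphi\in N$, \eqref{weak} reads $\mu(U,\varphi)=(f_i,\varphi)-g(\varphi)$. We take $\varphi$ of norm $1$ in $N_0$, $N_1$, $N_2$ in turn. We use \eqref{orth}, and the fact that $c_j(V_2,\varphi)=0$ for all $j$ when $\varphi\in N'$. This yields, respectively,
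\begin{align}
\mu_0\,c_0(V_0+W-u(0),\varphi)&=-c_0(\psi_0,\varphi)+O\big(\eps+\eps^2L\|X\|+\eps^4L\|U\|\big),\label{E0}\\
\mu_1\,c_1(V_1+W,\varphi)&=k^2c_1(\psi_1+\eps\psi_*,\varphi)+O\big(\eps^2+\eps^2\|X\|+\eps^4L\|U\|\big),\label{E1}\\
k^2\eps^2c_2(V_2+W,\varphi)&=k^2c_2(\psi_2,\varphi)-4\eps^2\langle P_2Q,\varphi\rangle+O\big(\eps^3L+\eps^4L\|U\|\big).\label{E2}
\end{align}

\medskip\noindent\underline{Step 2:} Proof of part $ii)$. From \eqref{W}, \eqref{E1}, and \eqref{E2},
\[
\eps^2L\|V_1\|+\eps^2\|V_2\|\le C(1+Y/L).
\]
From \eqref{W} and \eqref{E0},
\[
L^{-1}\|V_0\|\le C\big(1+Y/L+\eps^2L\|V_1\|\big).
\]
Thus $Y\le C(1+Y/L)$, and $Y\le C$ for small $\eps$. In particular
\begin{equation}\label{apriori}
\|W\|\le C,\qquad\|V_0\|\le CL,\qquad\|U\|\le C\eps^{-2}.
\end{equation}
Divide \eqref{E1} by $\mu_1$. By \eqref{apriori}, the error term becomes $O(1+\|V_1\|/L)$. Since $k^2/\mu_1=(1+O(1/L))/(\eps^2L)$, we obtain
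\begin{equation}\label{V1}
\Big\|V_1-\frac{\psi_1+\eps\psi_*}{\eps^2L}\Big\|\le C\Big(1+\frac{\|\psi_1+\eps\psi_*\|}{\eps^2L^2}\Big).
\end{equation}
In the same way, \eqref{E0} with $-1/\mu_0=L+O(1)$, and \eqref{E2}, give
\begin{align}
\|V_0-L\psi_0\|&\le C\big(1+\eps^2L^2\|V_1\|\big)\le C\big(1+L\|\psi_1\|\big),\label{V0}\\
\|V_2-\eps^{-2}\psi_2\|&\le C\big(1+\eps^2L\|U\|\big)\le CL.\label{V2}
\end{align}
The left side of \eqref{int} is therefore at most $C(1+\Theta/L+\eps^2L\|U\|)$. This implies first that $\|U\|\le C(1+\Theta)$, and then \eqref{int}.

Suppose that $\Theta=0$. Then $\|U\|\le C$ and $(f_i,\cdot)=0$ on $N$. By Lemma~\ref{lem4} and \eqref{orth}, $U_0$ exists and is unique. By \eqref{weak}, $(b+\Lambda)(U-U_0,\cdot)=O(1/L)$, so the component of $U-U_0$ orthogonal to $N$ is $O(1/L)$. Dividing \eqref{E0}, \eqref{E1}, \eqref{E2} by $\mu_0$, $\mu_1$, $k^2\eps^2$, we find that $c_j(U-U_0,\cdot)=O(1/L)$ on $N_j$ for each $j$. By \eqref{orth}, the three remaining components are also $O(1/L)$.

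\medskip\noindent\underline{Step 3:} Proof of part $i)$. We use \eqref{series} and Lemma~\ref{lem3}. The contribution of $\tilde u$ is $O(1/L)$, and that of the modes $n\ge3$ of $U$ is $O(\eps^3\|U\|)=O(\eps)$. Hence
\[
v_\eps=\rho_0P_0(V_0+W)+\rho_1P_1X+\rho_2P_2U+O(1/L)\quad\mbox{in } H^1(\Omega).
\]
By \eqref{apriori}, the first and third terms are bounded. By \eqref{apriori} and \eqref{V1}, $\eps^2LX=\psi_1+O(1/L)$. This proves \eqref{dip}.

If $\psi_1=0$, then $\|X\|\le C/(\eps L)$, so the second term is $O(1/L)$. Moreover $V_0+W=L\psi_0+O(1)$ by \eqref{V0}, and $\eps^2U=\psi_2+O(\eps)$ by \eqref{V2}. This proves \eqref{mq}. The criterion for cloaking follows, because $P_0$ is injective on $N_0$ and $P_1$ is injective on $N_1$. \qed

\section{Proof of Proposition~\ref{pro1}}\label{secopt}

We tune the content so that the inclusion behaves like a Minnaert bubble (see \cite{AFGLZ}). Write $\gamma=\gamma(\eps)$. All estimates below are uniform for $k,k_*\in\cI$.

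Let $j(|x|)$ be the regular radial solution of $\Delta j+j=0$ with $j(0)=1$, and set $m(k)=yj'(y)/j(y)$ with $y=k\sqrt\sigma$. For small $\sigma$,
\[
m(k)=-k^2\sigma/d+O(\sigma^2),\qquad m'(k)=O(\sigma).
\]
Let $\lambda(y)=-yh_0'(y)/h_0(y)$ and $p(k)=\eps^{d-2}\lambda(k\eps)$. The Wronskian identity and the equation for $h_0$ give
\[
\Im\lambda(y)=-\frac2{\pi|H_{d/2-1}(y)|^2},\qquad y\lambda'=\lambda^2-(d-2)\lambda+y^2 .
\]
Together with \eqref{rec} and Lemma~\ref{lem3}, these show that
\[
c\gamma\le\Re p\le|p|\le C\gamma,\qquad|\Im p|\le C\gamma^2,\qquad|p'|\le C\gamma .
\]
By the intermediate value theorem, the equation
\[
m(k_*)+\Re p(k_*)=0
\]
can be solved for $\sigma$ when a small $\eps$ is given, and for $\eps$ when a small $\sigma$ is given. In both cases $c\gamma\le\sigma\le C\gamma$. For such a pair $(\eps,\sigma)$,
\begin{equation}\label{den}
|m(k)+p(k)|\le C\gamma\,\big(|k-k_*|+\gamma\big).
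\end{equation}
For radial sources $U$ is radial. We write $U(1)$ for its value on $\partial B_1$, and likewise for $\tilde u$. Then $v_\eps=(U(1)-\tilde u(1))\rho_0$, and $\|\rho_0\|_{L^2(B_4\setminus B_2)}\ge c\gamma$.

First let $f_i=0$, and let $f_e$ be the restriction of $\overline G$ to $B_4\setminus B_3$, normalized in $L^2$. Then $c\le|u(0)|\le C$, and \eqref{weak} with $\varphi=1$ gives
\[
(m+p)\,U(1)=p\,u(0)+O(\eps^d).
\]
By \eqref{den}, $|U(1)|\ge c/(|k-k_*|+\gamma)$. This exceeds $2|\tilde u(1)|$ when $|k-k_*|$ and $\eps$ are small, and the bound for $\mathcal V_e$ follows. Taking $k=k_*$, we also obtain part $ii)$.

Next let $f_e=0$ and $f_i=\sqrt\sigma$. In $B_1$, $U-1/(k^2\sqrt\sigma)$ is a multiple of $j(k\sqrt\sigma|x|)$. The transmission condition gives
\[
(m+p)\,U(1)=\frac m{k^2\sqrt\sigma}.
\]
The right side has modulus at least $c\gamma^{1/2}$, and \eqref{den} gives the bound for $\mathcal V_i$. \qed

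\end{document}
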